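\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Val}{^{\mathrm{Val}}}
\newcommand{\Ibox}{I_{\boxtimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Proto}{\mathsf{protoperads}_k}
\newcommand{\Prope}{\mathsf{properads}_k}
\newcommand{\Smodred}{\Sy\mbox{-}\mathsf{mod}^{\mathrm{red}}_k}
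\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title{Protoperads and properads: descent along induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Properad, Protoperad, Descent, Formality}

\begin{document}

\begin{abstract}
Leray constructed an exact monoidal functor which sends protoperads to properads and preserves free objects. We upgrade it to an equivalence of categories, over any commutative ring: protoperads are properads graded by permutations. Our main result is that this remains true in the homotopy category. A grading given only up to homotopy, without higher coherence data, comes from a protoperad which is unique up to quasi-isomorphism, and likewise for morphisms. We also show that induction reflects formality exactly when the ground ring contains $\Q$, and that over no field does it reflect freeness.
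\end{abstract}

\maketitle

\section*{Introduction}

Protoperads were introduced by Leray \cite{Ler22} to handle structures, such as double Lie algebras, in which each input of an operation is paired with an output. They are the monoids for a product $\boxtimes_c$ on reduced $\Sy$-modules. The main theorem of \cite{Ler22} compares them with Vallette's properads \cite{Val07}: over a field, induction along the diagonals $\Sy_n\to\Sy_n\times\Sy_n^{\mathrm{op}}$ is an exact monoidal functor $\Ind$, and $\Ind\circ\scrF\cong\scrF\Val\circ\Ind$, where $\scrF$ and $\scrF\Val$ are the free protoperad and free properad functors. In \cite{Ler20}, this comparison is extended to bar constructions and Koszul duals. It yields the Koszulness of the double Poisson properad, on which \cite{LV22} builds.

These results carry constructions from protoperads to properads. We study the opposite direction. Which properads are induced, strictly or up to quasi-isomorphism? Which homotopy classes of morphisms are induced, and in how many ways?

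For a properad $X$, define a new properad by
\[
KX(S,E):=X(S,E)\otimes k[\Bij(E,S)],
\]
where $\Bij(E,S)$ is the set of bijections from the inputs to the outputs. The functor $K$ is a comonad. It preserves quasi-isomorphisms, so it is also a comonad on the homotopy category $\Ho(\Prope)$. The following theorem answers the questions above.

\begin{thm*}[see Prop.~\ref{prop:strict}, Cor.~\ref{cor:strict}, Thm.~\ref{thm:descent}]
Let $k$ be any commutative ring.
\begin{enumerate}
\item The functor $\Ind$ is a monoidal equivalence from $(\Smodred,\boxtimes_c)$ to the category of $\Sy$-bimodules with a permutation grading. It gives an equivalence $\Proto\simeq\Coalg_K(\Prope)$.
\item It also gives an equivalence
\[
\Ho(\Proto)\simeq\Coalg_K\big(\Ho(\Prope)\big).
\]
In particular, $\Ind$ is faithful on homotopy categories.
\end{enumerate}
\end{thm*}

Part (1) is elementary, and it implies Leray's theorem. Part (2) is the main result. Its right-hand side consists of coalgebras in an ordinary category: the coalgebra axioms hold only up to unspecified homotopies. No augmentation, weight grading, boundedness or finiteness is assumed.

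The closest results we know concern other pairs of structures. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW22} proved that, over a field of characteristic zero, the forgetful functor from commutative to associative dg algebras and the enveloping algebra functor are faithful on homotopy categories. They use a retraction of infinitesimal bimodules and the exponential of a Lie algebra. We also use a retraction, but no exponential is needed for (2), and we determine the image as well. Balmer \cite{Bal12} obtained descent in triangulated categories from a natural retraction of the unit of a monad. Here the unit has no retraction in the homotopy category (Example~\ref{ex:notfull}), and that category is not additive.

\paragraph{\textsc{Section \ref{sec:gradings} -- Permutation gradings}}
We prove (1), and we observe that every protoperad $P$ is a retract of $\Res\Ind P$ as a pointed $P$-bimodule.

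\paragraph{\textsc{Section \ref{sec:homotopies} -- Homotopies of protoperads}}
We construct a model structure on protoperads over any ring. Using the combinatorics of walls, we show that a homotopy is the same thing as a morphism of pointed bimodules.

\paragraph{\textsc{Section \ref{sec:descent} -- Descent}}
We prove (2). We deduce that $\Ind$ is injective on all homotopy groups of mapping spaces.

\paragraph{\textsc{Section \ref{sec:formality} -- Formality}}
One might hope to forget the coalgebra structure altogether. This is impossible, since $\Ind$ is not injective on homotopy types. For formality, the answer depends on the ground ring.

\begin{thm*}[see Thm.~\ref{thm:formality}]
Let $k\neq0$. The implication ``$\Ind P$ is formal $\Rightarrow$ $P$ is formal'' holds for all protoperads over $k$ if and only if $k$ contains $\Q$.
\end{thm*}

The positive half adapts an argument of \cite{CPRW19}. For commutative and associative algebras, the analogous implication in characteristic zero is due to Saleh \cite{Sal17}, and a counterexample over $\FF_2$ is given in \cite{FMM26}.

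\paragraph{\textsc{Section \ref{sec:free} -- Free objects}}
We show that the compatibility of $\Ind$ with free objects has no converse.

\begin{thm*}[see Thm.~\ref{thm:free}]
Over every field, there is a non-free protoperad whose induced properad is free.
\end{thm*}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

Throughout, $k$ is a non-zero commutative ring. Chain complexes are unbounded and the Koszul sign rule applies. All $\Sy$-modules and $\Sy$-bimodules take values in chain complexes and are reduced, so we evaluate them only on non-empty finite sets. We write $V(n)$ for $V(\{1,\dots,n\})$. In $X(S,E)$, the set $S$ labels the outputs and $E$ the inputs.

The symbol $\Ho$ denotes localization at the quasi-isomorphisms, formed in a larger universe if necessary. We use no model structure on properads. An object is \emph{formal} if it is isomorphic to its homology in the homotopy category.

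\section{Permutation gradings}\label{sec:gradings}

In this section, we describe the strict image of $\Ind$ and introduce the retraction on which the descent theorem rests.

\subsection{Recollections on products and walls}

For a partition $\lambda$ of $S$, put $V(\lambda)=\bigotimes_{B\in\lambda}V(B)$. The connected composition product of \cite{Ler22} is
\[
(V\boxtimes_cV')(S)=\bigoplus_{\lambda\vee\lambda'=\{S\}}V(\lambda)\otimes V'(\lambda').
\]
Its unit $\Ibox$ is $k$ in arity one. Iterated products are given by the same formula with more partitions, and the monoids are the \emph{protoperads}.

Vallette's product $(X\boxtimes_c\Val X')(S,E)$ is the colimit, over the groupoid of connected two-level graphs with outputs $S$ and inputs $E$, of the tensor product of the vertex labels. Iterated products use graphs with more levels. The free properad $\scrF\Val(X)$ uses all connected graphs without directed cycles. These descriptions are valid over any ring; see \cite{Val07,YJ15}.

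\begin{defi}[Wall]
A \emph{wall} over $S$ is a finite poset whose elements, the \emph{bricks}, carry non-empty subsets of $S$, their \emph{supports}. We require that two bricks with intersecting supports be comparable, and that these comparisons generate the order. The wall is \emph{connected} if the equivalence relation on $S$ generated by the supports has one class.
\end{defi}

These are the walls of \cite{Ler22}, presented as heaps of pieces \cite{Vie86}. We take them up to isomorphism. The empty wall over a singleton is connected. In a product, smaller bricks are written to the left.

\subsection{Graded \texorpdfstring{$\Sy$}{S}-bimodules}

\begin{defi}[Permutation grading]
A \emph{permutation grading} on an $\Sy$-bimodule $X$ is a decomposition of chain complexes
\[
X(S,E)=\bigoplus_{\sigma\in\Bij(E,S)}X_\sigma
\]
which is compatible with relabelling $S$ and $E$. Elements of $X_\sigma$ have \emph{grade} $\sigma$. We write $X_{\id}$ for the $\Sy$-module $S\mapsto X_{\id_S}$.
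\end{defi}

The induced bimodule $(\Ind V)(S,E)=\bigoplus_{\Bij(E,S)}V(E)$ has an evident permutation grading.

Consider a graph without directed cycles, with a bijection from inputs to outputs at each vertex. Following these bijections divides the edges into \emph{strands}, each running from a global input to a global output. The strands define a \emph{total bijection}. This grades $X\boxtimes_c\Val X'$ and $\scrF\Val(X)$ whenever $X$ and $X'$ are graded. Thus the bimodules with a permutation grading form a monoidal category.

\begin{prop}\label{prop:strict}
The functors $\Ind$ and $(-)_{\id}$ are inverse monoidal equivalences between $\Sy$-modules and $\Sy$-bimodules with a permutation grading. Free protoperads exist, they satisfy $\Ind\scrF(V)\cong\scrF\Val(\Ind V)$, and
\[
\scrF(V)(S)=\bigoplus_{W}\ \bigotimes_{b\in W}V(\operatorname{supp}b),
\]
where $W$ runs over the connected walls over $S$.
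\end{prop}

\begin{proof}
A bimodule with a permutation grading is a functor on the groupoid whose objects are the bijections $E\to S$. The functor $S\mapsto\id_S$ from non-empty finite sets to this groupoid is an equivalence. Hence $(-)_{\id}$ is an equivalence, and $(\Ind V)_{\id}=V$.

The component of grade $\id_S$ of $X\boxtimes_c\Val X'$ is a colimit over connected two-level graphs with vertex bijections and total bijection $\id_S$. The strands of such a graph are labelled by $S$. An automorphism fixes every strand, so it is trivial. Recording the strands through each vertex gives two partitions of $S$ with join $\{S\}$, and every such pair comes from exactly one graph up to isomorphism. Hence
\[
(X\boxtimes_c\Val X')_{\id}\cong X_{\id}\boxtimes_cX'_{\id}.
\]
The same description of three-level graphs gives the compatibility with the associators, and the units correspond.

The graded properad $\scrF\Val(\Ind V)$ is the free monoid on $\Ind V$ among graded bimodules. Its identity component is therefore the free protoperad on $V$. Recording strands as above turns its graphs into connected walls.
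\end{proof}

\subsection{The comonad \texorpdfstring{$K$}{K} and the monad \texorpdfstring{$T$}{T}}

For a properad $X$, the composition of $KX$ is that of $X$ on the first factor and the total bijection on the second. Grade $KX$ by the second factor. This construction is right adjoint to forgetting the grading of a properad: a morphism $f$ corresponds to $x\mapsto f(x)\otimes\sigma$, for $x$ of grade $\sigma$. The resulting comonad has counit $x\otimes\sigma\mapsto x$ and comultiplication $x\otimes\sigma\mapsto x\otimes\sigma\otimes\sigma$.

A coaction of $k[\Bij(E,S)]$ is a decomposition indexed by $\Bij(E,S)$. Hence Proposition~\ref{prop:strict} gives the following.

\begin{cor}\label{cor:strict}
The functor $\Ind:\Proto\to\Prope$ is left adjoint to $\Res:X\mapsto(KX)_{\id}$, where $\Res X(S)=X(S,S)$. We have $\Ind\Res\cong K$, and $\Ind$ gives an equivalence $\Proto\simeq\Coalg_K(\Prope)$.
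\end{cor}

Put $T=\Res\Ind$. The complex $TP(S)$ is a finite sum of copies of $P(S)$, indexed by the permutations of $S$. The unit $\eta_P:P\to TP$ is the inclusion of the component of grade $\id$. We write
\[
\pi_P:TP\longrightarrow P
\]
for the projection onto that component. It is a morphism of $\Sy$-modules, it is natural in $P$, and $\pi\eta=\id$.

\begin{defi}[Pointed bimodule]
A \emph{pointed $P$-bimodule} is a bimodule $M$ over the monoid $P$ in $(\Smodred,\boxtimes_c)$, with a morphism of $\Sy$-modules $1:\Ibox\to M$. We define $\delta:P\to M$ by $\delta(a)=a\cdot1-1\cdot a$.
\end{defi}

Two morphisms of protoperads $f,g:P\to Z$ make $Z$ a pointed $P$-bimodule ${}_fZ_g$, for which $\delta=f-g$.

\begin{lem}\label{lem:pi}
The map $\pi:{}_\eta(TP)_\eta\to P$ is a morphism of pointed $P$-bimodules.
\end{lem}

\begin{proof}
In $P\boxtimes_cTP\boxtimes_cP$, the middle factors have disjoint supports. If their grades are $\sigma_1,\dots,\sigma_r$, the composite has grade $\sigma_1\sqcup\dots\sqcup\sigma_r$. This is the identity exactly when every $\sigma_i$ is the identity.
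\end{proof}

\section{Homotopies of protoperads}\label{sec:homotopies}

Our aim is to apply $\pi$ to homotopies, although $\pi$ is not multiplicative.

\subsection{The model structure}

Let $J$ be the chain complex of the interval, with basis $[0],[1],[s]$ and $d[s]=[0]-[1]$. Its dual $J^*$ is a dg algebra for the cup product. For a protoperad $Z$, put
\[
\Path(Z)(S):=Z(S)\otimes(J^*)^{\otimes S}.
\]
This is a protoperad: compose in $Z$, and multiply in $J^*$ along each strand.

The unit of $J^*$ and its two evaluations give natural morphisms $Z\to\Path(Z)$ and $\ev_0,\ev_1:\Path(Z)\to Z$. The first is a chain homotopy equivalence in each arity, and it is a section of both evaluations. The map $(\ev_0,\ev_1)$ is surjective because $S\neq\varnothing$.

\begin{prop}
Protoperads form a cofibrantly generated model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections.
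\end{prop}

\begin{proof}
Protoperads are the algebras of a monad on sequences of chain complexes, and this monad preserves filtered colimits. Quillen's path object argument \cite[Lem.~2.3]{SS00} transfers the projective model structure as soon as all objects are fibrant and all algebras have path objects. We have just constructed these.
\end{proof}

A \emph{cell protoperad} is one of the form $P=(\scrF(V),d)$ with $V=\bigoplus_vk[\Sy_{n_v}]\,v$, where the generators $v$ are well ordered and $dv$ lies in the sub-protoperad $P_{<v}$ generated by the earlier ones. Cell protoperads are cofibrant, and every protoperad receives a trivial fibration from one.

\subsection{Cylinders and bimodules}

The next construction extends the cylinder of Baues and Lemaire \cite{BL77}, which is the case of arity one.

Let $W$ be a finite poset. Call a map $W\to\{0,s,1\}$ \emph{admissible} if, whenever $a<b$, the element $a$ has type $0$ or $b$ has type $1$. It suffices to check this on comparisons which generate the order. The admissible maps span a subcomplex $C(W)\subset J^{\otimes W}$.

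\begin{lem}\label{lem:contractible}
The augmentation $C(W)\to k$ is a chain homotopy equivalence.
\end{lem}

\begin{proof}
This is clear for $W=\varnothing$. Otherwise, let $b$ be maximal. The maps for which $b$ has type $1$ span a subcomplex isomorphic to $C(W\setminus\{b\})$. In the remaining maps, every $a<b$ has type $0$, and the type of $b$ is freely chosen in $\{0,s\}$. So the quotient is the cone of an isomorphism. The inclusion of the subcomplex is degreewise split, hence is a homotopy equivalence. We conclude by induction.
\end{proof}

Let $P=(\scrF(V),d)$ be a cell protoperad. Forgetting differentials, put
\[
\Cyl(P):=\scrF(V^0\oplus sV\oplus V^1),
\]
where $V^0$ and $V^1$ are copies of $V$, and $sV$ is its suspension. There are two inclusions $i_0,i_1:P\to\Cyl(P)$. There is a projection $q:\Cyl(P)\to P$ with $q(v^0)=q(v^1)=v$ and $q(sv)=0$.

Each brick now has type $0$, $s$ or $1$. Let $\Gamma(P)\subset\Cyl(P)$ be spanned by the admissible walls. Such a wall is uniquely a product of a wall of type $0$, a row of disjoint bricks of type $s$, and a wall of type $1$. Therefore
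\begin{equation}\label{eq:gamma}
\Gamma(P)=P\boxtimes_c(\Ibox\oplus sV)\boxtimes_cP
\end{equation}
is, without differentials, the free pointed $P$-bimodule on $sV$.

\begin{prop}\label{prop:cylinder}
There is a differential on $\Cyl(P)$, compatible with $i_0$, $i_1$ and $q$, such that
\[
d(sv)=v^0-v^1-w_v\qquad\text{with}\qquad w_v\in\Gamma(P_{<v})\cap\ker q .
\]
Any such choice on an initial segment of the generators extends to $P$. Moreover, $\Cyl(P)$ is a cylinder object, $\Gamma(P)$ is a subcomplex, and $q:\Gamma(P)\to P$ is a surjective quasi-isomorphism.
\end{prop}

\begin{proof}
Suppose first that such a differential is given. It replaces a brick of type $0$ or $1$ by walls of the same type, and a brick of type $s$ by admissible walls. Hence it preserves $\Gamma(P)$.

Attach to a labelled wall the multiset of the generators $v$ on its bricks, ignoring types. Compare two multisets by their multiplicities at the largest generator where they differ. This is a well-ordering, and it filters $P$, $\Gamma(P)$ and $\Cyl(P)$. On the associated graded objects, only the part $sv\mapsto v^0-v^1$ of the differential remains. On the summand of a wall $W$, the map $q$ is then the augmentation of $C(W)$, respectively of $J^{\otimes W}$, tensored with the labels. By Lemma~\ref{lem:contractible} and transfinite induction on the filtration, $q$ is a quasi-isomorphism on both $\Gamma(P)$ and $\Cyl(P)$. It has the section $i_0$. Finally, $\Cyl(P)$ is obtained from $P\amalg P$ by attaching the cells $sv$ in order, so it is a cylinder object.

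We now construct the differential by induction on $v$. By the above, $\Gamma(P_{<v})\cap\ker q$ is acyclic. It contains the cycle $i_0dv-i_1dv$. Choose $w_v$ in it with this boundary; then $d^2(sv)=0$.
\end{proof}

We fix such cylinders. A \emph{homotopy} $h:f\simeq g$ is a morphism $h:\Cyl(P)\to Z$ with $hi_0=f$ and $hi_1=g$. All objects are fibrant, so the morphisms $P\to Z$ in the homotopy category are the homotopy classes. They can equally be computed with $\Path(Z)$.

\begin{cor}\label{cor:bimodule}
Restriction is a bijection from the homotopies $f\simeq g$ to the morphisms of pointed bimodules $\Gamma(P)\to{}_fZ_g$.
\end{cor}

\begin{proof}
By \eqref{eq:gamma} and the Leibniz rule, both are given by elements $h(sv)$ subject to the equations $dh(sv)=f(v)-g(v)-h(w_v)$.
\end{proof}

\subsection{The effect of a homotopy on cycles}

Let $h:f\simeq g$ be a homotopy and let $z\in P(n)$ be a cycle. Choose $w\in\ker q$ with $dw=i_0z-i_1z$, and put
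\[
\langle h,z\rangle:=h(w).
\]
As $\ker q$ is acyclic, this is well defined modulo boundaries. We have $d\langle h,z\rangle=fz-gz$.

\begin{lem}\label{lem:bracket}
The following hold, all equalities being modulo boundaries.
\begin{enumerate}
\item We have $\langle h,dy\rangle=fy-gy$, and $\langle\varphi h,z\rangle=\varphi\langle h,z\rangle$ for every morphism $\varphi:Z\to Z'$.
\item For a morphism $j:P'\to P$ of cell protoperads, there is a homotopy $hj:fj\simeq gj$ with $\langle hj,z\rangle=\langle h,jz\rangle$.
\item Homotopies can be concatenated so that their brackets add, and reversed so that their brackets change sign.
\item Let $f,g:P\to Z$. Every homotopy $h:\eta f\simeq\eta g$ gives a homotopy $\pi h:f\simeq g$ with $\langle\pi h,z\rangle=\pi\langle h,z\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first formula of (1), take $w=i_0y-i_1y$; the second is clear. For (2), the lifting axiom gives a morphism $\Cyl(P')\to\Cyl(P)$ compatible with $j$, the ends and the projections. It sends a choice of $w$ for $z$ to a choice of $w$ for $jz$.

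In (3), the concatenation is defined on $C=\Cyl(P)\amalg_P\Cyl(P)$, and the reverse on $C=\Cyl(P)$ with its ends exchanged. In both cases $C\to P$ is a trivial fibration, since $i_0$ and $i_1$ are trivial cofibrations. Precompose with a lift $\Cyl(P)\to C$ under $P\amalg P$ and over $P$. The image of $w$ differs from the sum of the two copies of $w$, respectively from $-w$, by a cycle in the acyclic kernel of $C\to P$.

For (4), restrict $h$ to $\Gamma(P)$, compose with $\pi$, and apply Lemma~\ref{lem:pi} and Corollary~\ref{cor:bimodule}. The formula holds because $w$ can be chosen in $\Gamma(P)$.
\end{proof}

\section{Descent}\label{sec:descent}

Both $\Ind$ and $\Res$ preserve quasi-isomorphisms, so their adjunction passes to the homotopy categories.

\begin{defi}[Homotopy grading]
A \emph{homotopy grading} on a properad $X$ is a morphism $\rho:X\to KX$ of $\Ho(\Prope)$ which is counital and coassociative in that category.
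\end{defi}

The properad $\Ind P$ carries the homotopy grading $\Ind\eta_P$. By adjunction, a morphism $\Ind P\to(X,\rho)$ is a morphism of coalgebras if and only if its adjoint $a:P\to\Res X$ satisfies
\begin{equation}\label{eq:coalg}
\eta_{\Res X}\circ a=\Res\rho\circ a\qquad\text{in }\Ho(\Proto).
\end{equation}

\begin{thm}[Descent]\label{thm:descent}
The functor
\[
\Ind:\Ho(\Proto)\longrightarrow\Coalg_K\big(\Ho(\Prope)\big)
\]
is an equivalence of categories.
\end{thm}

The adjoint of $\Ind f$ is $\eta f$, so faithfulness is Lemma~\ref{lem:bracket}(4). Fullness and essential surjectivity are Propositions~\ref{prop:full} and~\ref{prop:surjective} below.

\subsection{Descent of morphisms}

For a pointed $R$-bimodule $M$, let $\Fib(R,M)$ be the $\Sy$-module of pairs $(a,m)\in R\times M$ with $|m|=|a|+1$, with differential $d(a,m)=(da,\delta a-dm)$. It is the homotopy fibre of $\delta$.

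Let $P$ be a cell protoperad. A \emph{$P$-point} of $(R,M)$ is a morphism $f:P\to R$ together with a morphism of pointed $P$-bimodules $h:\Gamma(P)\to M$, where $P$ acts on $M$ through $f$.

\begin{lem}\label{lem:lifting}
If a morphism of pairs $(R',M')\to(R,M)$ induces a surjective quasi-isomorphism on $\Fib$, then every $P$-point of $(R,M)$ lifts to $(R',M')$.
\end{lem}

\begin{proof}
Given a $P_{<v}$-point $(f,h)$, the pair $(f(dv),h(w_v))$ is a cycle of $\Fib$. An extension over $v$ is exactly an element $(f(v),h(sv))$ with this boundary. Such elements lift along a surjective quasi-isomorphism, once a lift of the cycle is given. We conclude by induction on $v$.
\end{proof}

\begin{prop}\label{prop:full}
Let $P$ be a cell protoperad and let $f:P\to TQ$ satisfy $\eta_{TQ}\circ f\simeq T\eta_Q\circ f$. Then $f\simeq\eta_Qg$ for some $g:P\to Q$.
\end{prop}

\begin{proof}
Put $R=TQ$ and regard $Q$ as a sub-protoperad of $R$. Let $M$ be $TR$, with $R$ acting on the left through $\eta_R$ and on the right through $T\eta_Q$. By Corollary~\ref{cor:bimodule}, $f$ is part of a $P$-point of $(R,M)$.

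The maps $\eta_R$ and $T\eta_Q$ agree on $Q$. So, by Lemma~\ref{lem:pi}, $N:=\pi_R^{-1}(Q)$ is a pointed $Q$-sub-bimodule of $M$. Naturality of $\pi$ gives
\[
\pi_R\circ\delta=\pi_R\eta_R-\pi_RT\eta_Q=\id_R-\eta_Q\pi_Q .
\]
Since $\pi_R$ identifies $M/N$ with $R/Q$, the map $\delta$ induces an isomorphism $R/Q\to M/N$. Hence $\Fib(Q,N)\to\Fib(R,M)$ is a quasi-isomorphism.

Now put
\[
R'=\ev_0^{-1}(Q)\subset\Path(R),\qquad M'=\ev_0^{-1}(N)\subset\Path(TR).
\]
The maps $\Path(\eta_R)$ and $\Path(T\eta_Q)$ make $M'$ a pointed $R'$-bimodule. The inclusion of pairs factors as
\[
(Q,N)\longrightarrow(R',M')\xrightarrow{\ \ev_1\ }(R,M).
\]
On both components, the first arrow is a quasi-isomorphism and the second is surjective. So Lemma~\ref{lem:lifting} applies to the second. The resulting lift $P\to R'\subset\Path(R)$ is a right homotopy between $f$ and a morphism with values in $Q$.
\end{proof}

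By \eqref{eq:coalg} with $X=\Ind Q$, this proves fullness.

\subsection{Descent of objects}

Let $\rho$ be a homotopy grading on $X$. Choose a cell protoperad $Y$ with a quasi-isomorphism $Y\to\Res X$, and represent $\Res\rho$ by a morphism $u:Y\to TY$. Write $\eta=\eta_Y$ and $\delta=\eta-u$. Coassociativity provides a homotopy
\[
\kappa:\ T\eta\circ u\simeq Tu\circ u .
\]
We seek a protoperad which equalizes $\eta$ and $u$ up to homotopy and has homology $\ker H(\delta)$. The homotopy equalizer has additional homology, coming from the cokernel of $H(\delta)$. The next lemma allows us to remove it.

\begin{lem}\label{lem:killing}
Let $E$ be a cell protoperad and let $j:E\to Y$ satisfy $\eta j\simeq uj$. Then one can attach cells to $E$ to obtain $E^+$, and extend $j$ to $j^+:E^+\to Y$, so that $\eta j^+\simeq uj^+$ and $\ker H(j)$ maps to zero in $H(E^+)$.
\end{lem}

\begin{proof}
Choose $h:\eta j\simeq uj$. We first replace it by a better homotopy. Concatenate $T\eta\circ h$, then $\kappa j$, then the reverse of $Tu\circ h$:
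\[
\eta_{TY}\,\eta j=T\eta\,\eta j\ \simeq\ T\eta\,uj\ \simeq\ Tu\,uj\ \simeq\ Tu\,\eta j=\eta_{TY}\,uj .
\]
The two equalities are the naturality of the unit. Applying Lemma~\ref{lem:bracket}(4) with $Z=TY$, we obtain $h':\eta j\simeq uj$.

Let $z\in E(n)$ be a homogeneous cycle with $jz=dy$. By Lemma~\ref{lem:bracket} and the naturality of $\pi$, we have modulo boundaries
\[
\langle h',z\rangle=\pi_{TY}(T\eta-Tu)\big(\langle h,z\rangle+uy\big)=\delta y',
\qquad\text{where}\quad y':=\pi_Y\big(\langle h,z\rangle+uy\big).
\]
Moreover,
\[
dy'=\pi_Y(\eta jz-ujz+ujz)=jz .
\]
For each such $z$, attach a cell $v$ with $dv=z$, and put $j^+(v)=y'$. Choose $w_v$ in $\Gamma(E)$. Then $h'(w_v)$ represents $\langle h',z\rangle$, so $\delta y'-h'(w_v)=dm$ for some $m$. Setting $h'(sv)=m$ extends $h'$ to a homotopy $\eta j^+\simeq uj^+$.
\end{proof}

\begin{prop}\label{prop:surjective}
There are a protoperad $Q$ and a quasi-isomorphism $\Ind Q\to X$ which is a morphism of coalgebras in $\Ho(\Prope)$.
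\end{prop}

\begin{proof}
Choose a cell protoperad $E$ with a trivial fibration
\[
E\longrightarrow Y\times_{TY\times TY}\Path(TY),
\]
where $Y$ maps by $(\eta,u)$. Let $j:E\to Y$ be the projection. Then $\eta j\simeq uj$, and every morphism $j'$ from a cell protoperad to $Y$ with $\eta j'\simeq uj'$ factors through $j$. Two morphisms out of the free protoperad on one cycle are homotopic exactly when the images of that cycle are homologous. Hence $\im H(j)=\ker H(\delta)$.

Factor the morphism $j^+$ of Lemma~\ref{lem:killing} through $j$, and let $e$ be the composite $E\to E^+\to E$. Then $je=j$, and $H(e)$ vanishes on $\ker H(j)$. Since $H(e)x-x\in\ker H(j)$ for all $x$, the map $H(e)$ is idempotent. It also follows that $H(j)$ maps $\im H(e)$ isomorphically onto $\ker H(\delta)$.

Replace the tower $E\xleftarrow{e}E\xleftarrow{e}\cdots$ by a quasi-isomorphic tower of surjections starting with $E$, and let $Q$ be its limit. The tower of homologies has idempotent transition maps. Its $\varprojlim^1$ therefore vanishes, and its limit is $\im H(e)$. By the Milnor exact sequence \cite[Thm.~3.5.8]{Wei94}, the composite
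\[
a:Q\longrightarrow E\xrightarrow{\ j\ }Y\longrightarrow\Res X
\]
identifies $H(Q)$ with $\ker H(\delta)$. It satisfies \eqref{eq:coalg}, because it factors through $j$.

Finally, homology commutes with $\Ind$, $\Res$ and $K$. So $H(\rho)$ is a strict permutation grading on $H(X)$, and its identity component is $\ker H(\delta)$. By Proposition~\ref{prop:strict}, the adjoint $\Ind Q\to X$ of $a$ induces an isomorphism on homology.
\end{proof}

This completes the proof of Theorem~\ref{thm:descent}.

\begin{cor}
A properad $X$ is quasi-isomorphic to an induced properad if and only if it admits a homotopy grading. The homotopy types of protoperads $P$ with $\Ind P\simeq X$ correspond bijectively to the homotopy gradings on $X$, modulo the automorphisms of $X$ in $\Ho(\Prope)$.
\end{cor}

\begin{cor}
For all protoperads $P$ and $Q$, the map of derived mapping spaces $\Map(P,Q)\to\Map(\Ind P,\Ind Q)$ is injective on $\pi_0$ and on all homotopy groups, at every base point.
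\end{cor}

\begin{proof}
The adjunction passes to simplicial localizations, so the map in question is $\Map(P,Q)\to\Map(P,TQ)$. The functor $T$ preserves limits, surjections and quasi-isomorphisms. It therefore preserves the homotopy cotensors $Q^{S^n}$ by spheres, which are iterated homotopy pullbacks. Faithfulness for the target $Q^{S^n}$ shows that our map is injective on free homotopy classes of maps from $S^n$. A based sphere which is freely null-homotopic is trivial in $\pi_n$.
\end{proof}

\section{Formality}\label{sec:formality}

We now ask what can be recovered from $\Ind P$ without its grading.

\subsection{Protoperads from group-graded algebras}\label{subsec:PB}

Let $n\geq2$, let $G=\Sy_n$, and let $B$ be a unital dg algebra. Let $\Mat_G(B)$ be the algebra of $G\times G$ matrices, with matrix units $E_{g,h}$. It contains the permutation matrices $\sum_gE_{\sigma g,g}$ for $\sigma\in G$, which make it a $G$-bimodule. Define a properad by
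\[
X_B(1,1)=k,\qquad X_B(n,n)=\Mat_G(B),
\]
and $X_B=0$ in the other arities. Vertices of arity $(1,1)$ act as scalars. After they are removed, a labelled graph of arity $(n,n)$ is a chain, which we compose by the matrix product. Graphs of larger arity compose to zero.

Suppose that $B=\bigoplus_{\tau\in G}B_\tau$ is $G$-graded. Give $bE_{g,h}$ the grade $g\tau h^{-1}$ when $b\in B_\tau$. This is a permutation grading of the properad $X_B$. Hence $X_B=\Ind P_B$, where
\[
P_B(n)=\bigoplus_{g,h\in G}B_{g^{-1}h}\,E_{g,h}.
\]
This algebra is the smash product of Cohen and Montgomery \cite{CM84}. The point is that $\Ind P_B$ does not depend on the grading of $B$.

\begin{exmp}\label{ex:notfull}
Take $n=2$ and $B=k[\Sy_2]$. For the tautological grading, $P_B(2)\cong\Mat_2(k)$. For the trivial grading, $P_B(2)=B\times B$ is commutative. Thus $\Ind$ is not injective on homotopy types. Being faithful, it cannot be full.

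For $B=k$, the unit $P_B(2)\to TP_B(2)$ is the inclusion $k\times k\subset\Mat_2(k)$. It has no multiplicative retraction, so $\eta$ has no retraction in $\Ho(\Proto)$.
\end{exmp}

\subsection{Filtered models}

We adapt the filtered models of Halperin and Stasheff \cite{HS79}. Let $H$ be a protoperad with zero differential. Attaching cells weight by weight, choose a cell protoperad $(\scrF(V),d)$ over $H$, with $V=\bigoplus_{r\geq0}V_r$, such that
\[
\cdots\xrightarrow{d}M_1\xrightarrow{d}M_0\longrightarrow H\longrightarrow0
\]
is exact. Here $M_r$ is the part of $\scrF(V)$ of total weight $r$.

\begin{lem}\label{lem:HS}
Let $P$ be a protoperad with $H(P)=H$. There are a differential $D$ on $\scrF(V)$, with $D-d$ lowering the weight by at least two, and a quasi-isomorphism $\mu:M=(\scrF(V),D)\to P$ which induces the given map $M_0\to H$. Moreover:
\begin{enumerate}
\item[(a)] every cycle in $M_{\leq r}$ lies in $M_0+DM_{\leq r+1}$;
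\item[(b)] every boundary in $M_{\leq r}$ lies in $DM_{\leq r+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The top weight component of a $D$-cycle is a $d$-cycle, hence a $d$-boundary if its weight is positive. So (a) follows by descending induction on the weight, as soon as $D$ is defined on $V_{\leq r+1}$.

On $V_0$, let $\mu$ choose representing cycles. On $V_1$, put $D=d$; the element $\mu(dv)$ is a boundary, which lets us define $\mu(v)$. Suppose that $D$ and $\mu$ are defined on $V_{\leq r}$ with $r\geq1$, and let $v\in V_{r+1}$ be a generator. The cycle $Ddv$ lies in $M_{\leq r-2}$, so it vanishes if $r=1$. If $r\geq2$, write $Ddv=x_0+Dy$ with $x_0\in M_0$ and $y\in M_{\leq r-1}$, by (a). Applying $\mu$ shows that $x_0$ maps to zero in $H$, so $x_0\in DM_1$. In both cases, $dv-y$ is a cycle for some $y\in M_{\leq r-1}$. After adding an element of $M_0$ to $y$, the cycle $\mu(dv-y)$ is a boundary. Put $Dv=dv-y$ and define $\mu(v)$ accordingly.

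By (a), the map $H=M_0/DM_1\to H(M)$ is onto. Its composite with $H(\mu)$ is the identity, so both maps are isomorphisms. Together with (a), this gives (b).
\end{proof}

\subsection{The formality theorem}

\begin{thm}\label{thm:formality}
The following conditions on $k$ are equivalent.
\begin{enumerate}
\item The ring $k$ contains $\Q$.
\item Let $\psi:H(P)\to H(Q)$ be any isomorphism of protoperads such that $\Ind\psi$ is induced by a morphism $\Ind P\to\Ind Q$ of $\Ho(\Prope)$. Then $\psi$ is induced by an isomorphism of $\Ho(\Proto)$.
\item Every protoperad whose induced properad is formal is itself formal.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Identify the homologies by $\psi$. Take models $M=(\scrF(V),D)$ of $P$ and $M'=(\scrF(V),D')$ of $Q$ as in Lemma~\ref{lem:HS}. Put $Z=TM'$, which also satisfies (a) and (b). By hypothesis, there is $\Phi:M\to Z$ with $H(\Phi)=\eta$.

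\emph{Step 1.} We construct $F:M\to\Path(Z)$ with $\ev_0F=\Phi$, such that $\theta:=\ev_1F$ differs from $\eta$ by terms of lower weight. It suffices to ensure this on generators, and we argue by induction on the weight.

For a generator $v\in V_r$, choose $c\in\Path(Z)$ with $dc=F(Dv)$ and $\ev_0c=\Phi v$. This is possible because $\ev_0$ is a trivial fibration. By adding to $c$ the boundary of an element of $\ker\ev_0$, we can change $b=\ev_1c$ by any boundary. So it suffices to show that $b-\eta v$ lies in $Z_{\leq r-1}$ modulo boundaries. If $r=0$, then $b$ is homologous to $\Phi v$, hence to $\eta v$. If $r\geq1$, then
\[
D'(b-\eta v)=(\theta-\eta)(Dv)+\eta(D-D')v\in Z_{\leq r-2}.
\]
By (b), this equals $D'y$ with $y\in Z_{\leq r-1}$. By (a), the cycle $b-\eta v-y$ lies in $Z_0$ modulo boundaries, as required.

The adjoint of $\theta$ is an automorphism $\Theta$ of the properad $\Ind\scrF(V)$ such that $\Theta-\id$ lowers the weight and $\Theta D=D'\Theta$.

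\emph{Step 2.} We follow the gauge argument of \cite[Thm.~1.7]{CPRW19}. Let $\mathfrak g=\prod_{i\geq1}\mathfrak g_i$, where $\mathfrak g_i$ consists of the derivations of $\Ind\scrF(V)$ which lower the weight by $i$. Let $\mathfrak h\subset\mathfrak g$ be the Lie subalgebra of those which preserve grades. It contains $D$ and $D'$.

For $\xi\in\mathfrak g$ and $x$ of grade $\sigma$, let $(\pr\xi)(x)$ be the component of grade $\sigma$ of $\xi(x)$. Changing the bijection at exactly one vertex of a graph changes the total bijection, so $\pr\xi$ is a derivation. Thus $\pr$ is a projection onto $\mathfrak h$ which preserves each $\mathfrak g_i$, and $\pr[\xi,D]=[\pr\xi,D]$.

Since $\Q\subset k$, we may define $\Theta_1=\Theta$ and $\Theta_{i+1}=\exp(-\pr\log\Theta_i)\,\Theta_i$. By induction and the Baker--Campbell--Hausdorff formula, $\pr\log\Theta_i\in\mathfrak g_{\geq i}$. In the limit we obtain
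\[
\Theta=A\exp(\zeta),\qquad A\in\exp(\mathfrak h),\qquad \pr\zeta=0,
\]
with $A$ and $\zeta$ of degree zero. Then
\[
A^{-1}D'A-D=[\zeta,D]+\tfrac12[\zeta,[\zeta,D]]+\cdots
\]
lies in $\mathfrak h$. If $[\zeta,D]\neq0$, its first non-zero component lies both in $\mathfrak h$ and in $\ker\pr$, which is impossible. Hence $AD=D'A$. As $A$ preserves grades, it restricts to an isomorphism $M\to M'$. It is the identity on $M_0$, so it induces $\psi$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
An isomorphism $\Ind P\to H(\Ind P)=\Ind H(P)$ in the homotopy category can be composed with an automorphism of the target so as to induce the identity on homology. Apply (2) with $Q=H(P)$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Suppose that $\Q\not\subset k$. Then $k$ has a residue field $\FF$ of characteristic $p>0$. Consider the dg $k$-algebra
\[
B=\frac{\FF[x,y]}{(x^p-y^p)}\otimes_{\FF}
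\frac{\FF\langle e,\varepsilon\rangle}{(e^2,\ \varepsilon^2,\ e\varepsilon+\varepsilon e-1)},
\]
with $|x|=|y|=0$, $|e|=1$, $|\varepsilon|=-1$, $de=y$ and $dx=dy=d\varepsilon=0$. The second factor has basis $1,\varepsilon,e,e\varepsilon$. Since $d(e\varepsilon)=y\varepsilon$ and $y$ is not a zero divisor,
\[
H(B)=\FF[x,\varepsilon]/(x^p,\varepsilon^2).
\]
As $(x-y)^p=0$, the subalgebra generated over $\FF$ by $x-y$ and $\varepsilon$ maps isomorphically onto $H(B)$. Hence the properad $X_B$, formed with $n=p$, is formal.

Let $c\in\Sy_p$ be a $p$-cycle. Give $x$ the grade $c$, and give $y,e,\varepsilon$ the grade $1$. We show that $P_B$ is not formal, using the usual invariance of Maurer--Cartan twists. Consider the following property of a dg ring $A$, not necessarily unital, where $A_t=A[t]/(t^{p+1})$ and $|t|=0$.
\begin{enumerate}
\item[$(*)$] For every $a\in tA_t$ of degree $-1$ with $da+a^2=0$, every product of $p$ commutators vanishes in the ring $H_0(A_t,\,d+[a,-])$.
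\end{enumerate}

Let $f:A\to A'$ be a surjective quasi-isomorphism. Solutions of $da+a^2=0$ lift along $f$ one power of $t$ at a time, because each obstruction is a cycle of the acyclic complex $\ker f$. By the finite $t$-adic filtration, $f$ induces isomorphisms on the twisted homologies. So $(*)$ holds for $A$ if and only if it holds for $A'$. Using $\Path$, every quasi-isomorphism of protoperads can be replaced by a span of surjective ones. Therefore the validity of $(*)$ for $P(p)$ depends only on the homotopy type of $P$.

Let $A=P_B(p)$. In $H_0(A)$, the matrices with entries divisible by $x$ form an ideal whose $p$-th power is zero. The quotient consists of diagonal matrices and is commutative. Hence products of $p$ commutators vanish in $H_0(A)[t]/(t^{p+1})$ and in its subquotients. So $H(A)$ satisfies $(*)$.

For $A$ itself, take the scalar matrix $a=-t\varepsilon$. The twisted differential sends $e$ to $y-t$. So the twisted $H_0$ is the ring of matrices whose $(g,h)$ entry has grade $g^{-1}h$ in
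\[
\FF[x,t]/(t^{p+1},\,x^p-t^p).
\]
The elements $X_i=xE_{c^{i-1},c^i}$ are commutators, since $X_i=[E_{c^{i-1},c^{i-1}},X_i]$. But $X_1\cdots X_p=t^pE_{1,1}\neq0$. Thus $A$ does not satisfy $(*)$, and $P_B$ is not formal.
\end{proof}

\section{Free objects}\label{sec:free}

In this section $k$ is a field and all differentials are zero.

\begin{thm}\label{thm:free}
There is a protoperad $P$ which is not free, such that $\Ind P$ is a free properad on finitely many generators.
\end{thm}

The construction depends on the characteristic.

\subsection{Positive characteristic}

Let $p$ be the characteristic and let $c\in G=\Sy_p$ be a $p$-cycle. Let $X$ be the free properad on one generator $x$ of arity $(p,p)$ and degree zero, without symmetries. Define $\rho:X\to KX$ by
\[
\rho(x)=x^p\otimes\id+(x-x^p)\otimes c .
\]
The two summands commute, so $\rho(x^p)=x^p\otimes\id$, and then $\rho(x-x^p)=(x-x^p)\otimes c$. Thus $\rho$ is coassociative and counital. By Corollary~\ref{cor:strict}, it defines a protoperad $P$ with $\Ind P=X$.

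Let $B$ be a commutative algebra with the trivial grading, and let $P_B$ be as in Section~\ref{subsec:PB}. A morphism $P\to P_B$ is a matrix $m\in\Mat_G(B)$ such that $m^p$ is diagonal and $m-m^p$ has grade $c$. Write $y_g$ for the diagonal entries of $m^p$. The diagonal entries of $(m-m^p)^p$ at $1$ and at $c$ are products of the same $p$ entries of $m-m^p$. Hence $y_1-y_1^p=y_c-y_c^p$. In other words, $\Delta(m):=y_1-y_c$ satisfies $\Delta(m)^p=\Delta(m)$. For $B=k[t]$, it is therefore constant.

If $P$ were free, linear interpolation on generators would exhibit any two morphisms $P\to P_k$ as the values at $t=0$ and $t=1$ of a morphism $P\to P_{k[t]}$. But $m=0$ and $m=E_{1,1}$ give $\Delta=0$ and $\Delta=1$. So $P$ is not free.

\subsection{Characteristic zero}

We use a non-trivial equivariant projective module, built from a unimodular column in the manner of Masuda and Petrie \cite{MP95}.

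Let $P_0$ be free on two generators $x,y$ of arity one and degrees $1,-1$, and one antisymmetric generator $w$ of arity two and degree zero. The walls on three strands span an algebra $A$. It is generated by $x_i$, $y_i$ and $w_{ij}=-w_{ji}$, with $i\neq j$ in $\{1,2,3\}$, subject to the graded commutation of generators with disjoint indices. Put $G=\Sy_3$ and $\Lambda=A\otimes A^{\mathrm{op}}$. Let $C\subset G$ be the subgroup of order three, and let $\St$ be the two-dimensional irreducible representation of $G$.

\subsubsection*{Reduction to modules}
For a protoperad $Z$ under $P_0$, the space $Z(3)$ is a $G$-equivariant $\Lambda$-module. For a properad $X$ under $\Ind P_0$, the space $X(3,3)$ is a $G\times G$-equivariant $\Lambda$-module. Call an equivariant module \emph{extended} if it is isomorphic to $\Lambda\otimes U$ for a $\Z$-graded representation $U$. Write $\up$ for induction from the diagonal $G$ to $G\times G$; it preserves extended modules.

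Let $P=P_0\langle\calE\rangle$ be obtained by freely adjoining an equivariant module $\calE$ in arity three. By adjunction, $\Ind P$ is obtained by freely adjoining $\calE\up$ to $\Ind P_0$. So $\Ind P$ is free if $\calE\up$ is extended.

On the other hand, suppose that $P=\scrF(V)$ is free. Then $P_0=\scrF(V(1)\oplus V(2))$, both being the sub-protoperad generated by arities at most two. For an equivariant module $M$, let $Z_M$ be the quotient of $P_0$ by the arities above three, with $M$ added in arity three as a square-zero ideal. Consider the lifts to $Z_M$, under $P_0$, of the morphism $P\to Z_0$ which kills $\calE$. They are naturally parametrized both by the module maps $\calE\to M$ and by $\Hom_G(V(3),M)$. By the Yoneda lemma, $\calE\cong\Lambda\otimes V(3)$.

It therefore suffices to find a finitely generated $\calE$ which is not extended, such that $\calE\up$ is extended.

\subsubsection*{The module}
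Put $\omega=w_{12}+w_{23}+w_{31}$ and
\[
z=(x_1+x_2+x_3)\omega\otimes(y_1+y_2+y_3)\omega\in\Lambda .
\]
This element has degree zero, and $G\times G$ acts on it by $\sgn\otimes\sgn$. In particular it is $G$-invariant. Let $\nu:\Lambda\to\Lambda$ be right multiplication by $z$.

Write $\Lambda=\Lambda^C\oplus\Lambda'$, where $\Lambda'$ is the $\St$-isotypic part. The ideal generated by $\Lambda'$ is $\Lambda'+\Lambda'\Lambda'$. Modulo this ideal, the elements $x_i\otimes1$ coincide, so they are graded central and have square zero. Hence $z^2$ lies in the ideal. Averaging over $G$, we write $z^2=\sum a_ib_i$, where $\sum a_i\otimes b_i$ is an invariant element of degree zero of $F:=\Lambda\otimes U$, for a finite-dimensional graded subrepresentation $U\subset\Lambda'$.

This element defines $\alpha:\Lambda\to F$, multiplication defines $\beta:F\to\Lambda$, and $\beta\alpha=\nu^2$. So
\[
\iota=(1+\nu,\alpha):\Lambda\longrightarrow\Lambda\oplus F
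\]
has the retraction $(1-\nu,\beta)$. We put $\calE=\operatorname{coker}\iota\oplus(\Lambda\otimes\St)$.

\begin{lem}
The module $\calE\up$ is extended.
\end{lem}

\begin{proof}
We have $\Lambda\up=L_1\oplus L_2\oplus L_3$, where the $L_i$ are extended from the representations $k\otimes k$, $\sgn\otimes\sgn$ and $\St\otimes\St$ of $G\times G$. The induced map $\nu$ exchanges $L_1$ and $L_2$, and preserves $L_3$.

Let $p_1$ be the projection onto $L_1$. Compose $\iota\up$ with the automorphism $(l,f)\mapsto(l+p_1\beta f,f)$. Its first component becomes $1+\nu+p_1\nu^2$. This map preserves $L_3$, and it acts on $L_1\oplus L_2$ by the invertible matrix
\[
\begin{pmatrix}1+\nu^2&\nu\\ \nu&1\end{pmatrix}
=\begin{pmatrix}1&\nu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \nu&1\end{pmatrix}.
\]
So $\operatorname{coker}(\iota\up)$ is the cokernel of a split injection $L_3\to L_3\oplus F\up$. It follows that $\operatorname{coker}(\iota\up)\oplus L_3\cong L_3\oplus F\up$. Finally, $\St$ occurs in the restriction of $\St\otimes\St$ to $G$. By Frobenius reciprocity, $(\Lambda\otimes\St)\up$ is the sum of $L_3$ and an extended module.
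\end{proof}

\begin{lem}
The module $\calE$ is not extended.
\end{lem}

\begin{proof}
Put $F'=\Lambda\otimes(U\oplus\St)$, so that $\iota$ gives an isomorphism $\Lambda\oplus\calE\cong\Lambda\oplus F'$. Suppose that $\calE$ is extended. Reducing modulo the augmentation ideal of $\Lambda$ shows that $\calE\cong F'$. We obtain an automorphism $\Psi$ of $\Lambda\oplus F'$ whose component $\Lambda\to\Lambda$ is $1+\nu$.

Let $\bar\Lambda$ be the algebra on six odd generators $x_i,y_i$, subject only to the anticommutation of distinct generators. Define $\Lambda\to\bar\Lambda$ as follows: keep the $x_i$ of the first factor and the $y_i$ of the second, kill the other $x_i$ and $y_i$, and send $w_{12},w_{23},w_{31}$ to $1$ in both factors. This map is $C$-equivariant and preserves parity. Thus $\Psi$ defines a class in $K_1(R)$, where
\[
R=\bar\Lambda\rtimes(C\times\Z/2)
\]
and $\Z/2$ acts by parity.

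The skew polynomial ring $\bar\Lambda$ is noetherian of finite global dimension. So is $R$, because $6$ is invertible. For such rings, $K_1(R)\to K_1(R[t])$ is an isomorphism \cite{BHS64}. Grade $R$ by polynomial degree. The morphism $R\to R[t]$, $a\mapsto at^{\deg a}$, joins the identity to the projection onto $R_0=k[C\times\Z/2]$. Hence $K_1(R_0)\to K_1(R)$ is onto.

Let $E$ be the exterior algebra on $x$ and $y$, and map $\bar\Lambda$ to $E$ by $x_i\mapsto x$, $y_i\mapsto y$. The additive functor $M\mapsto(E\otimes_{\bar\Lambda}M)_C$ sends finitely generated projective $R$-modules to free $\Z/2$-graded $E$-modules of finite rank. Taking Berezinians gives a homomorphism from $K_1(R)$ to the even units of $E$. Its values lie in $k^\times$, because this is so on $K_1(R_0)$.

However, $\St$ has no $C$-coinvariants, so the functor kills the image of $F'$. The value on $\Psi$ is therefore the image of $1+z$, namely $1+81xy\notin k^\times$. This is a contradiction.
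\end{proof}

The two lemmas complete the proof of Theorem~\ref{thm:free}.

\end{document}
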